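\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheoremstyle{statement}{\bigskipamount}{\smallskipamount}{\itshape}{}{\scshape}{. ---}{ }{}
\newtheoremstyle{upright}{\bigskipamount}{\smallskipamount}{\normalfont}{}{\scshape}{. ---}{ }{}
\theoremstyle{statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{upright}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\para}[1]{\par\bigskip\refstepcounter{theorem}\noindent\textsc{\thetheorem\ #1} --- \ignorespaces}
\newenvironment{readme}{\noindent\textsc{Readme.} --- \itshape\ignorespaces}{\par}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
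\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HB}{\HH_{\mathrm{B}}}
\newcommand{\GB}{\mathrm{G}_{\mathrm{B}}}
\newcommand{\Glc}{\mathrm{G}_{\ell}^{\circ}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\MTC}{\mathrm{MTC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tangen}[1]{\langle #1\rangle^{\otimes}}

\begin{document}

\begin{center}\Large\scshape
The Mumford--Tate conjecture for products,\\ via an enveloping algebra
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Commelin proved that the Mumford--Tate conjecture passes from two abelian varieties over a finitely generated field of characteristic~$0$ to their product, and likewise for abelian motives. We give a short proof that uses a single prime~$\ell$ and has no case distinctions.

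We show that a certain quotient of the enveloping algebra of the Mumford--Tate Lie algebra is the first cohomology group of an abelian variety. Together with Hodge--Tate theory, Faltings's theorem for this variety implies that the identity is the only endomorphism of the Mumford--Tate Lie algebra that fixes the $\ell$-adic Lie algebra pointwise. The theorem on products is a formal consequence.
\end{abstract}

\section{Introduction}

\para{}
Fix a finitely generated field $K\subset\CC$ and a prime number~$\ell$. An abelian variety $A$ over~$K$ determines two connected algebraic groups. One is the Mumford--Tate group $\GB(A)$ of the Hodge structure $\HB^1(A)=\HH^1(A(\CC),\QQ)$. The other is $\Glc(A)$, the identity component of the Zariski closure of the image of Galois acting on $\HH^1_\ell(A)=\HH^1_{\text{\'et}}(A_{\bar K},\QQ_\ell)$. We identify $\HH^1_\ell(A)$ with $\HB^1(A)\otimes\QQ_\ell$ by the comparison theorem. The \emph{Mumford--Tate conjecture} for~$A$ at~$\ell$ is then the equality
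\[
 \MTC_\ell(A)\colon\qquad \Glc(A)=\GB(A)\otimes\QQ_\ell .
\]

\para{Main theorem.}
We give a new proof of the following result of Commelin~\cite{Co19} (theorem~\ref{products} below).

\begin{quote}\itshape
For abelian varieties $A_1$ and $A_2$ over~$K$, the statements $\MTC_\ell(A_1)$ and $\MTC_\ell(A_2)$ together imply $\MTC_\ell(A_1\times A_2)$.
\end{quote}

\noindent
We also obtain his more general theorem, that the abelian motives satisfying the conjecture form a Tannakian category (theorem~\ref{tannakian}).

\begin{remark}
Vasiu \cite[theorems 1.3.7 and~7.6]{Va08} proved these results over number fields, in the absence of factors of type~$\mathrm{D}_4^{\mathbb{H}}$. Commelin's is the only earlier proof of the general case known to me.

Three substantial inputs are common to his proof and the present one: Deligne's theorem on Hodge classes, Faltings's theorem, and the compatibility of $p$-adic Hodge theory with Hodge classes. In addition, his proof uses the conjecture for \textsc{cm}~abelian varieties, the quasi-compatibility theorem of~\cite{Co17} (which rests on~\cite{Ki17}), a local-global principle for Dynkin diagrams proved type by type with Chebotarev's theorem, and Deligne's construction of abelian varieties from fractional Hodge structures. None of these four is needed here, and neither is the classification of simple Lie algebras.
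\end{remark}

\begin{remark}
Several ideas below come from earlier work.
\begin{enumerate}
\item Both \cite{Va08} and~\cite{Co19} apply Faltings's theorem to auxiliary abelian varieties with a prescribed adjoint Mumford--Tate group. They obtain these from the classification of Satake and Deligne \cite[\S1.3, \S2.3]{De79}.
\item Our auxiliary variety is modelled on the Kuga--Satake construction~\cite{De72}, in which a Clifford algebra receives a Hodge structure through left multiplication. The polarisability argument is Deligne's; see also \cite[\S3]{Ch21}.
\item The conjugacy of the Hodge and Hodge--Tate cocharacters, which underlies lemma~\ref{meets}, is known and appears in \cite[\S6]{Co19}. Lemma~\ref{centre} is also known \cite[theorem~1.3.1]{Va08}, and lemma~\ref{retraction} is a variant of Goursat's lemma. We prove all three.
\end{enumerate}
As far as I know, the algebra of definition~\ref{envelope} and proposition~\ref{rigid} are new.
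\end{remark}

\para{Strategy of the proof.}
Let $\g$ and $\h\subset\g\otimes\QQ_\ell$ be the Lie algebras of $\GB(A)$ and~$\Glc(A)$. Let $\mu\in\g\otimes\CC$ be the projector onto~$\HH^{1,0}$.
\begin{enumerate}
\item In the enveloping algebra of~$\g$ we impose the relations that $\id\in\g$ equals~$1$ and that all conjugates of~$\mu$ are idempotent. The quotient~$R$ is finite-dimensional, and it is the $\HB^1$ of an abelian variety.
\item By Faltings's theorem for that variety, $\h$ generates the algebra $R\otimes\QQ_\ell$.
\item By Hodge--Tate theory, every defining relation of~$R$ is conjugate to one that involves only an element of~$\h\otimes\CC$.
\item So if an endomorphism of $\g\otimes\CC$ fixes~$\h$, then it respects the relations by step~3, and it is the identity by step~2.
\item If $A=A_1\times A_2$ and both factors satisfy the conjecture, then $\g\otimes\QQ_\ell$ retracts onto~$\h$. By step~4 the retraction is the identity.
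\end{enumerate}

\para{Notation.}\label{notation}
We write $\bar K$ for the algebraic closure of $K$ in~$\CC$, and $\Gamma_K=\mathrm{Gal}(\bar K/K)$. Subscripts $\ell$, $\RR$ and~$\CC$ on a vector space denote extension of scalars to $\QQ_\ell$, $\RR$ and~$\CC$. We fix an isomorphism of abstract fields between $\CC$ and the completion $\CC_\ell$ of~$\bar\QQ_\ell$, so that $\QQ_\ell\subset\CC$.

For a $\QQ$-vector space~$W$, the group $\Aut(\CC)$ acts semilinearly on~$W_\CC$. A subspace that is stable under this action is defined over~$\QQ$, because $\QQ$ is the fixed field of~$\Aut(\CC)$.

\section{Abelian motives and their Lie algebras}

\begin{readme}
We restate the conjecture in terms of Lie algebras and quote the theorems of Deligne and Faltings. A reader who is interested only in abelian varieties may take every motive to be of the form $\HH^1(A)$.
\end{readme}

\para{}
Let $\Mot_K$ be Andr\'e's semisimple Tannakian category of motives over~$K$~\cite{An96}. Its \emph{abelian} objects are those in the Tannakian subcategory generated by Artin motives and motives of abelian varieties. For $M\in\Mot_K$ we define $\GB(M)$, $\Glc(M)$ and $\MTC_\ell(M)$ from the Betti and $\ell$-adic realisations, as in the introduction. Put
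\[
 \g(M)=\Lie\,\GB(M),\qquad \h(M)=\Lie\,\Glc(M).
\]
These are Lie algebras over $\QQ$ and~$\QQ_\ell$ respectively. For $M=\HH^1(A)$ we write $\g(A)$ and~$\h(A)$.

\para{}\label{formal}
We use three formal facts.
\begin{enumerate}
\item Neither group changes if $K$ is replaced by a finitely generated extension $K'\subset\CC$, since $\Gamma_{K'}\to\Gamma_K$ has open image.
\item Let $N$ be an object of the Tannakian category $\Tangen{M}$ generated by~$M$. Then $\GB(M)$ and $\Glc(M)$ act on the realisations of~$N$, with images $\GB(N)$ and~$\Glc(N)$. In particular $\MTC_\ell(M)$ implies $\MTC_\ell(N)$.
\item After a finite extension of~$K$, any given abelian motive lies in $\Tangen{\HH^1(A)}$ for some abelian variety $A\neq0$.
\end{enumerate}

\begin{theorem}[Deligne]\label{deligne}
Let $A$ be an abelian variety over~$K$, and $V=\HB^1(A)$. The group $\GB(A)$ is reductive, and it is the subgroup of $\GL(V)$ fixing finitely many tensors $t_j\in(V\otimes V^\vee)^{\otimes a_j}$ of Hodge type~$(0,0)$. After a finite extension of~$K$, each $t_j$ is $\Gamma_K$-invariant and corresponds, under the Betti--de~Rham comparison, to a $K$-rational tensor $t_{j,\dR}\in\mathrm{Fil}^0$ on $\HH^1_\dR(A/K)$. In particular $\h(A)\subset\g(A)_\ell$.
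\end{theorem}
\begin{proof}
See \cite{De82}, theorem~2.11 and propositions 2.9, 3.1, 3.4 and~3.6.
\end{proof}

\begin{theorem}[Faltings]\label{faltings}
Let $A$ be an abelian variety over~$K$. The $\h(A)$-module $\HH^1_\ell(A)$ is semisimple. Its endomorphisms are the $\QQ_\ell$-linear combinations of endomorphisms of~$A_{\bar K}$; in particular they commute with~$\g(A)$.
\end{theorem}
\begin{proof}
See \cite[\S5]{Fa83} for number fields, and \cite{Fa84} in general.
\end{proof}

\para{}\label{reductive}
Let $M$ be an abelian motive. By these theorems and \S\ref{formal}, we have $\h(M)\subset\g(M)_\ell$, and both Lie algebras are reductive. Thus in each of them every ideal has a complementary ideal. As the groups are connected, $\MTC_\ell(M)$ is equivalent to $\h(M)=\g(M)_\ell$.

\begin{lemma}\label{minimal}
Let $W$ be a $\QQ$-Hodge structure of type $\{(1,0),(0,1)\}$, polarisable or not. Let $\mu_W$ be the projector onto $W^{1,0}$ along~$W^{0,1}$. Then the Lie algebra of the Mumford--Tate group $\GB(W)$ is the smallest Lie subalgebra $\mathfrak m\subset\End(W)$ with $\mu_W\in\mathfrak m_\CC$.
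\end{lemma}
\begin{proof}
The image of the Hodge cocharacter is a torus with Lie algebra~$\CC\mu_W$, and $\GB(W)_\CC$ is generated by the $\Aut(\CC)$-conjugates of this torus. In characteristic~$0$, the Lie algebra of a group generated by connected subgroups is generated by their Lie algebras \cite[\S7]{Bo91}. So $\Lie\,\GB(W)_\CC$ is generated by the $\sigma(\mu_W)$ with $\sigma\in\Aut(\CC)$. If $\mathfrak m_\CC$ contains $\mu_W$, then it contains all of these.
\end{proof}

\section{The weight one envelope}

\begin{readme}
From the Mumford--Tate Lie algebra of an abelian variety we build an associative algebra~$R$, and we show that $R$ is the first cohomology group of another abelian variety. The outcome is proposition~\ref{generates}.
\end{readme}

\para{}\label{setup}
In this section and the next, $A\ne0$ is an abelian variety over~$K$, and
\[
 V=\HB^1(A),\quad G=\GB(A),\quad \g=\g(A),\quad \h=\h(A),\quad \mu=\mu_V .
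\]
The element $\mu+\bar\mu=\id_V$ lies in~$\g$. We call it~$w$, to distinguish it from the unit~$1$ of the enveloping algebra~$U(\g)$. Put
\[
 X=\{\,g\,\sigma(\mu)\,g^{-1} : g\in G(\CC),\ \sigma\in\Aut(\CC)\,\}\subset\g_\CC .
\]
This set is stable under $G(\CC)$ and $\Aut(\CC)$, and its elements act on $V_\CC$ as projectors.

\begin{lemma}\label{spans}
The set $X$ spans $\g_\CC$.
\end{lemma}
\begin{proof}
Its span is an ideal, is defined over~$\QQ$, and contains~$\mu$. Apply lemma~\ref{minimal}.
\end{proof}

\begin{definition}\label{envelope}
Consider the two-sided ideal of $U(\g_\CC)=U(\g)_\CC$ generated by
\[
 w-1\qquad\text{and}\qquad x^2-x\quad(x\in X).
\]
It is stable under $\Aut(\CC)$, so it equals $I_\CC$ for a two-sided ideal $I\subset U(\g)$. The \emph{weight one envelope} of~$\g$ is the $\QQ$-algebra $R=U(\g)/I$.

The relations hold in $\End(V_\CC)$, so $V$ is an $R$-module. Hence $\g\to R$ is injective, and we regard $\g$ as a subspace of~$R$.
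\end{definition}

\begin{lemma}
The algebra $R$ is finite-dimensional.
\end{lemma}
\begin{proof}
By lemma~\ref{spans} there is a basis $x_1,\dots,x_d$ of $\g_\CC$ contained in~$X$. The ordered monomials $x_1^{e_1}\cdots x_d^{e_d}$ span $U(\g_\CC)$. Since $x_i^2=x_i$ in~$R_\CC$, those with all $e_i\le1$ span~$R_\CC$.
\end{proof}

\para{}\label{graph}
In $R_\CC$ we have $\mu^2=\mu$ and $\bar\mu=w-\mu=1-\mu$. Therefore
\[
 R^{1,0}=\mu R_\CC,\qquad R^{0,1}=\bar\mu R_\CC
\]
defines a Hodge structure on~$R$. Write $\lambda(r)$ for left multiplication by~$r$, so that $\mu_R=\lambda(\mu)$. The map $x\mapsto(x,\lambda(x))$ embeds the Lie algebra $\g$ in $\End(V\oplus R)$, and it sends $\mu$ to~$\mu_{V\oplus R}$. Lemma~\ref{minimal}, applied to $V\oplus R$ and to~$V$, gives
\[
 \Lie\,\GB(V\oplus R)=\{(x,\lambda(x)) : x\in\g\}. \tag{$*$}
\]

\begin{lemma}\label{polarisable}
There is a complex abelian variety $B$ such that $\HB^1(B)\cong R$ as Hodge structures.
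\end{lemma}
\begin{proof}
By Riemann's theorem it suffices to polarise~$R$. We use Deligne's criterion (\cite[lemme~2.8]{De72}, or \cite[proposition~1.20]{Mi05}), which reads as follows. Let $H$ be a connected real linear algebraic group, let $C\in H(\RR)$ have central square, and suppose that
\[
 H^c=\{g\in H(\CC): C\bar gC^{-1}=g\}
\]
is compact. Then every real representation of~$H$ has an invariant bilinear form~$\phi$ such that $\phi(u,Cv)$ is symmetric and positive definite.

Let $\psi$ be a polarisation of~$V$, and let $H$ be the identity component of the subgroup of $\GB(V\oplus R)$ that fixes~$\psi$. This group is defined over~$\QQ$. Its real points contain the image of the unit circle of the Deligne torus, and thus the Weil operator~$C$, which satisfies $C^2=-1$. The closed subgroup $H^c\subset H(\CC)$ preserves the definite hermitian form $\psi(u,C\bar v)$ on~$V_\CC$. By~$(*)$ the homomorphism $H\to\GL(V)$ has finite kernel, so it is proper on complex points. Hence $H^c$ is compact.

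The criterion now gives a form $\phi$ on~$R_\RR$. It is alternating, because
\[
 \phi(u,v)=\phi(Cu,Cv)=\phi(v,C^2u)=-\phi(v,u).
\]
The space of $H$-invariant alternating forms on $R_\RR$ is defined over~$\QQ$, and positive definiteness of $\phi(u,Cu)$ is an open condition on it. So $\phi$ may be chosen rational, and it is then a polarisation.
\end{proof}

\begin{proposition}\label{generates}
The unital $\QQ_\ell$-algebra $R_\ell$ is generated by~$\h$.
\end{proposition}
\begin{proof}
By \S\ref{formal} we may enlarge $K$ so that $B$ is defined over~$K$. Identify $\HB^1(B)$ with~$R$. By theorem~\ref{deligne} and~$(*)$, the Lie algebra $\h(A\times B)$ lies in the graph of~$\lambda$. It projects onto $\h$ and onto $\h(B)$, so $\h(B)=\lambda(\h)$. Likewise $\g(B)=\lambda(\g)$.

Let $S\subset R_\ell$ be the unital subalgebra generated by~$\h$. It is stable under~$\lambda(\h)$. By theorem~\ref{faltings} for~$B$, there is a projector $e$ of $R_\ell$ onto~$S$ that commutes with $\lambda(\h)$, and $e$ then commutes with~$\lambda(\g)$. As $\g$ generates~$R$, the map $e$ is left $R_\ell$-linear. Since $1\in S$, we find $e(r)=r\,e(1)=r$ for all $r\in R_\ell$. Thus $S=R_\ell$.
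\end{proof}

\section{Hodge--Tate projectors}

\begin{readme}
Each embedding of $K$ into an $\ell$-adic field yields a projector in~$\h_\CC$. By varying the embedding, with $\ell$ fixed, we reach every conjugacy class in~$X$.
\end{readme}

\para{}
Keep the notation of \S\ref{setup}. Choose tensors $t_j$ and enlarge $K$ as in theorem~\ref{deligne}. Recall from \S\ref{notation} that we identify $\CC$ with~$\CC_\ell$. Call $\sigma\in\Aut(\CC)$ \emph{admissible} if $\sigma(K)$ lies in a finite extension $L$ of~$\QQ_\ell$. In that case $\sigma$ embeds $\bar K$ in~$\bar\QQ_\ell$. This gives a homomorphism $\mathrm{Gal}(\bar\QQ_\ell/L)\to\Gamma_K$, and identifies $V_\ell$ with the first $\ell$-adic cohomology group of $A\otimes_{K,\sigma}\bar\QQ_\ell$.

\begin{theorem}\label{padic}
Let $\sigma$ be admissible.
\begin{enumerate}
\item \textup{(Blasius, Wintenberger.)} The filtered comparison isomorphism
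\[
 V_\ell\otimes_{\QQ_\ell}\mathrm{B}_\dR\;\cong\;\HH^1_\dR(A/K)\otimes_{K,\sigma}\mathrm{B}_\dR
\]
sends $t_j\otimes1$ to $t_{j,\dR}\otimes1$.
\item \textup{(Sen.)} Let $\nu_\sigma$ be the projector of $V_\ell\otimes\CC_\ell$ onto the summand $\HH^0(A,\Omega^1)\otimes_{K,\sigma}\CC_\ell(-1)$ of the Hodge--Tate decomposition. Then $\nu_\sigma$ lies in the $\CC_\ell$-span of the Lie algebra of the image of $\mathrm{Gal}(\bar\QQ_\ell/L)$. In particular $\nu_\sigma\in\h_\CC$.
\end{enumerate}
\end{theorem}
\begin{proof}
For part~1, see \cite[theorem~0.3]{Bl94} when $K$ is a number field, and \cite[5.6.3]{Mo98} in general. Alternatively, the $t_j$ are motivated cycles over~$\bar K$ \cite[th\'eor\`eme~0.6.2 and \S2.5]{An96}. The comparison isomorphism respects pull-backs, cup products, traces and cycle classes \cite[theorem~A1]{Ts02}, hence also push-forwards and the Lefschetz involution, and hence motivated cycles. For part~2, see \cite[theorem~1]{Se73}.
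\end{proof}

\begin{lemma}\label{meets}
Every element of $X$ is $G(\CC)$-conjugate to an element of~$\h_\CC$.
\end{lemma}
\begin{proof}
We have to treat $\sigma(\mu)$ for $\sigma\in\Aut(\CC)$. We first reduce to admissible~$\sigma$. Every cocharacter of $G_\CC$ is conjugate to one defined over~$\bar\QQ$, so $\mu$ is conjugate to an element of $\g\otimes\bar\QQ$. The conjugacy class of $\sigma(\mu)$ therefore depends only on~$\sigma|_{\bar\QQ}$. Let $y_1,\dots,y_n$ be a transcendence basis of $K$ over~$\QQ$, and choose $z_1,\dots,z_n\in\QQ_\ell$ algebraically independent over~$\QQ$. There is an automorphism of~$\CC$ that agrees with $\sigma$ on~$\bar\QQ$ and sends $y_i$ to~$z_i$, and it is admissible. We replace $\sigma$ by this automorphism.

Let $D=D^0\oplus D^1$ be the associated graded of $\HH^1_\dR(A/K)$. Let $p$ be its projector onto~$D^1$, and let $s_j$ be the class of $t_{j,\dR}$ in~$\mathrm{gr}^0$, viewed as a tensor on~$D$. We compare two isomorphisms
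\[
 a,b\colon V_\CC\longrightarrow D\otimes_{K,\sigma}\CC .
\]
The Hodge decomposition gives an isomorphism $V_\CC\to D\otimes_K\CC$ that carries $t_j$ to~$s_j$ and $\mu$ to~$p$. Let $a$ be its base change along~$\sigma$. It carries $\sigma(\mu)$ to~$p$, and it still carries $t_j$ to~$s_j$ because $t_j$ is rational.

Let $b$ be the Hodge--Tate decomposition, obtained by taking $\mathrm{gr}^0$ of the isomorphism in theorem~\ref{padic} and choosing a basis of~$\QQ_\ell(1)$. It carries $\nu_\sigma$ to~$p$, and by part~1 of that theorem it carries $t_j$ to~$s_j$.

Thus $g=b^{-1}a$ fixes every~$t_j$, which means that $g\in G(\CC)$. Moreover $g\,\sigma(\mu)\,g^{-1}=\nu_\sigma$, and this lies in $\h_\CC$ by part~2.
\end{proof}

\begin{lemma}\label{centre}
The centre of $\g_\CC$ is contained in~$\h_\CC$. In particular $w\in\h_\CC$.
\end{lemma}
\begin{proof}
Conjugate elements of $\g_\CC$ are congruent modulo $[\g_\CC,\g_\CC]$, since $G$ is connected. So lemmas \ref{spans} and~\ref{meets} give $\g_\CC=\h_\CC+[\g_\CC,\g_\CC]$. Let $c$ be central in~$\g_\CC$. As $\h_\CC$ is reductive, we can write $c=z+y$ with $z$ central in~$\h_\CC$ and $y\in[\g_\CC,\g_\CC]$. By theorem~\ref{faltings}, $z$ commutes with~$\g_\CC$. Hence $y$ is central in the semisimple Lie algebra $[\g_\CC,\g_\CC]$, and so $y=0$.
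\end{proof}

\section{The main proposition}

\begin{readme}
We combine the two preceding sections into a rigidity statement. It holds for all abelian motives, and does not assume any case of the Mumford--Tate conjecture.
\end{readme}

\begin{proposition}\label{rigid}
Let $M$ be an abelian motive over~$K$. Let $\theta$ be an endomorphism of the Lie algebra $\g(M)_\CC$ that fixes $\h(M)_\CC$ pointwise. Then $\theta=\id$.
\end{proposition}
\begin{proof}
First let $M=\HH^1(A)$, with the notation of \S\ref{setup}. Let
\[
 \alpha,\beta\colon U(\g_\CC)\longrightarrow\End(V_\CC)
\]
be the algebra homomorphisms with $\alpha(x)=x$ and $\beta(x)=\theta(x)$ for $x\in\g_\CC$. They agree on~$\h_\CC$, and $\alpha$ factors through~$R_\CC$.

We claim that $\beta$ also factors through~$R_\CC$. Its kernel $J$ is a two-sided ideal, so it is stable under the adjoint action of~$\g_\CC$. The group $G$ is connected, and $U(\g_\CC)$ is a union of finite-dimensional algebraic representations of~$G_\CC$. Therefore $J$ is stable under~$G(\CC)$. For $x\in X\cap\h_\CC$ we have $\beta(x^2-x)=\alpha(x^2-x)=0$. By lemma~\ref{meets} it follows that $x^2-x\in J$ for all $x\in X$. Finally $\beta(w)=\alpha(w)=\id_V$ by lemma~\ref{centre}, so $w-1\in J$. This proves the claim.

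By proposition~\ref{generates}, the algebra $R_\CC$ is generated by~$\h_\CC$. Hence $\alpha=\beta$, that is, $\theta=\id$.

For general~$M$ we may assume $M\in\Tangen{\HH^1(A)}$, by \S\ref{formal}. We then have a surjection $\g\to\g(M)$ that maps $\h$ onto~$\h(M)$. Let $\mathfrak k$ be its kernel. Choosing a complementary ideal identifies $\g$ with $\mathfrak k\oplus\g(M)$, and then $\h\subset\mathfrak k_\ell\oplus\h(M)$. The endomorphism $\id\oplus\theta$ of~$\g_\CC$ fixes $\h_\CC$ pointwise, so it is the identity by the first case.
\end{proof}

\para{}
The following consequence is not needed for the main theorem. For abelian varieties over number fields without factors of type~$\mathrm D_4^{\mathbb H}$, it is \cite[theorem~1.3.6]{Va08}.

\begin{corollary}
Let $M$ be an abelian motive over~$K$. No simple ideal of $\h(M)_\CC$ projects onto two distinct simple ideals of~$\g(M)_\CC$.
\end{corollary}
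\begin{proof}
Let $p_i\colon\g(M)_\CC\to\mathfrak s_i$ $(i=1,2)$ be the projections onto two distinct simple ideals. Suppose that both are surjective, hence bijective, on a simple ideal $\mathfrak t\subset\h(M)_\CC$. The ideal complementary to~$\mathfrak t$ commutes with~$\mathfrak t$, so both $p_i$ kill it. Thus $p_2=f\circ p_1$ on $\h(M)_\CC$ for some isomorphism $f\colon\mathfrak s_1\to\mathfrak s_2$. Then $\id-p_2+f\circ p_1$ is a Lie algebra endomorphism of $\g(M)_\CC$ that fixes $\h(M)_\CC$ pointwise and kills~$\mathfrak s_2$. This contradicts proposition~\ref{rigid}.
\end{proof}

\section{The main theorem}

\begin{lemma}\label{retraction}
Let $\g_1$ and $\g_2$ be Lie algebras over a field of characteristic~$0$. Let $\h\subset\g_1\oplus\g_2$ be a reductive Lie algebra such that both projections $p_i\colon\h\to\g_i$ are surjective. Then there is a Lie algebra homomorphism $r\colon\g_1\oplus\g_2\to\h$ that restricts to the identity on~$\h$.
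\end{lemma}
\begin{proof}
The ideals $\mathfrak n_i=\ker p_i$ intersect trivially, so $\h=\mathfrak n_1\oplus\mathfrak n_2\oplus\mathfrak c$ for some ideal~$\mathfrak c$. The projection $\h\to\mathfrak n_2\oplus\mathfrak c$ kills~$\mathfrak n_1$, so it equals $r_1\circ p_1$ for a homomorphism $r_1\colon\g_1\to\mathfrak n_2\oplus\mathfrak c$. The projection $\h\to\mathfrak n_1$ kills~$\mathfrak n_2$, so it equals $r_2\circ p_2$ for a homomorphism $r_2\colon\g_2\to\mathfrak n_1$. The images of $r_1$ and~$r_2$ commute. Hence $r(x_1,x_2)=r_1(x_1)+r_2(x_2)$ is a homomorphism, and it is the identity on~$\h$.
\end{proof}

\begin{theorem}\label{tannakian}
Let $K\subset\CC$ be a finitely generated field and $\ell$ a prime number. The abelian motives $M$ over~$K$ that satisfy $\MTC_\ell(M)$ form a Tannakian subcategory of~$\Mot_K$. Consequently, so do the abelian motives that satisfy the conjecture at every prime.
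\end{theorem}
\begin{proof}
Let $M_1$ and $M_2$ be abelian motives that satisfy $\MTC_\ell$, and put $M=M_1\oplus M_2$. By \S\ref{formal} and \S\ref{reductive} we have
\[
 \h(M)\subset\g(M)_\ell\subset\g(M_1)_\ell\oplus\g(M_2)_\ell ,
\]
and the reductive Lie algebra $\h(M)$ projects onto $\h(M_i)=\g(M_i)_\ell$ for $i=1,2$. Restricting the map~$r$ of lemma~\ref{retraction} gives an endomorphism of $\g(M)_\ell$ that has image $\h(M)$ and fixes $\h(M)$ pointwise. By proposition~\ref{rigid} it is the identity. Thus $\h(M)=\g(M)_\ell$, which is $\MTC_\ell(M)$.

By \S\ref{formal}, the conjecture now holds at~$\ell$ for every object of~$\Tangen{M}$. This includes $M_1\otimes M_2$ and the duals and subquotients of the~$M_i$.
\end{proof}

\begin{theorem}\label{products}
Let $A_1,\dots,A_n$ be abelian varieties over a finitely generated field $K\subset\CC$, and let $\ell$ be a prime number. If $\MTC_\ell(A_i)$ holds for every~$i$, then so does $\MTC_\ell(A_1\times\dots\times A_n)$.
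\end{theorem}
\begin{proof}
Apply theorem~\ref{tannakian} to $\HH^1(A_1\times\dots\times A_n)=\bigoplus_i\HH^1(A_i)$.
\end{proof}

\end{document}
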